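\documentclass[10pt]{article}
\usepackage{amssymb, amsfonts, amsthm}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\rr{\mathbb{R}}
\def\pp{\mathbb{P}}
\def\p{\partial}
\def\ddb{\partial\bar{\partial}}
\def\eps{\varepsilon}

\begin{document}

\title{\textbf{A short proof of collapsing for the Anomaly flow over Riemann surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fei, Huang and Picard that the Anomaly flow on a generalized Calabi-Gray manifold, started with small curvature, exists for all time and collapses to the base after normalization. Comparison with a first eigenfunction and an energy estimate take the place of the weak Harnack inequality, the local maximum principle and the Krylov-Safonov theorem. The argument also shows that the convergence is exponential and that the initial bound $|\alpha' Rm| \leq 1$ suffices.
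\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\Sigma,\varphi)$ be a vanishing spinorial pair, that is, a compact connected Riemann surface with a nonconstant holomorphic map $\varphi:\Sigma\to\C\pp^1$ such that $\varphi^*\mathcal{O}(2)=K_\Sigma$. The pair determines a metric $\hat\omega$ on $\Sigma$ of curvature $\kappa=-\frac12\|\nabla\varphi\|^2_{\hat\omega}$. For a constant $\alpha'>0$, we study the equation
\begin{equation}\label{flow}
\p_t e^f=\frac12\Delta_{\hat\omega}u-\kappa u,\qquad u=e^f+\frac{\alpha'}{2}\kappa e^{-f}.
\end{equation}
Throughout, $q_1>0$ is the first eigenfunction of $-\Delta_{\hat\omega}+2\kappa=-\Delta_{\hat\omega}-\|\nabla\varphi\|_{\hat\omega}^2$ with unit $L^2$ norm, and $-2\eta$ is its eigenvalue. Using a constant as a test function shows that $\eta>0$.

\smallskip
The equation comes from the Anomaly flow
\begin{equation}\label{anomaly}
\p_t(\|\Omega\|_\omega\,\omega^2)=i\ddb\omega-\frac{\alpha'}{4}{\rm Tr}\,Rm\wedge Rm,
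\end{equation}
which Phong, Picard and Zhang \cite{PPZ1} proposed as a parabolic approach to the Hull-Strominger system. Fei \cite{Fei} associated to $(\Sigma,\varphi)$ a non-K\"ahler Calabi-Yau threefold $p:X\to\Sigma$ with hyperk\"ahler fibers, called a generalized Calabi-Gray manifold. On a family of metrics $\omega_f$ on $X$, recalled in \S\ref{setup}, the flow (\ref{anomaly}) becomes (\ref{flow}). Our purpose is to give a simpler proof of the main theorem of Fei, Huang and Picard \cite[Theorem 1.1]{FHP}, in the following slightly sharper form.

\begin{thm}\label{main}
Let $p:X\to\Sigma$ be a generalized Calabi-Gray manifold, and let the initial metric $\omega_f=e^{2f}\hat\omega+e^f\omega'$ satisfy $|\alpha'Rm(\omega_f)|\leq1$. Then the Anomaly flow exists for all $t\geq0$, and
\[
\tilde\omega(t):=\frac{\omega_f}{\frac{1}{3!}\int_X\|\Omega\|_{\omega_f}\,\omega_f^3}\longrightarrow p^*\omega_\Sigma,\qquad \omega_\Sigma=q_1^2\,\hat\omega,
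\]
exponentially fast in every $C^k$ norm. Moreover, $(X,\tilde\omega(t))\to(\Sigma,\omega_\Sigma)$ in the Gromov-Hausdorff sense.
\end{thm}

In \cite{FHP} the hypothesis reads $|\alpha'Rm|\ll1$ and no rate is given. As in that paper, the theorem is deduced from a statement about (\ref{flow}). The version below contains \cite[Theorems 1.3 and 4.1]{FHP}.

\begin{thm}\label{scalar}
Let $f(\cdot,0)$ be smooth with $u(\cdot,0)\geq0$. Then the solution of (\ref{flow}) exists for all $t\geq0$, and there is a constant $c>0$ such that $e^{-\eta t}e^f\to c\,q_1$ exponentially fast in $C^k(\Sigma)$ for every $k$.
\end{thm}

The reduced flow is discussed in the surveys \cite{FeiSurvey,PPZ2,Picard}, but the original proof is the only one we know. It first establishes an extension criterion by the Krylov-Safonov theorem. It then finds the growth of $\int_\Sigma e^f$, turns this into pointwise bounds by the local maximum principle and a chain of weak Harnack inequalities, and applies the Krylov-Safonov theorem again. The limit is identified through an almost monotone energy for the nonlocal equation satisfied by $u/\|u\|_{L^2}$, followed by a compactness argument.

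\smallskip
Our observation is that one should divide $u$ by $e^{\eta t}q_1$ instead. The ordinary maximum principle bounds this quotient from below. That makes the nonlinearity decay exponentially, and the maximum principle then bounds the quotient from above. Since $\Sigma$ has real dimension two, an energy estimate gives a H\"older bound which is uniform in time, so finite and infinite times are handled together. What remains is a linear heat equation with an exponentially small error. The analytic tools needed are short-time existence, the weak and strong maximum principles, Sobolev inequalities, and linear $L^2$ and Schauder theory.

\smallskip
Several ingredients are borrowed. The use of $u$ as the unknown, its positivity, the growth rate $\eta$, and the quadratic energy (which we shift by $\eta$) come from \cite{FHP}. Division by a positive solution is a classical device \cite{PW}. The bound for the time derivative in Proposition \ref{energy} follows Ladyzhenskaya's method for the two-dimensional Navier-Stokes equations \cite{Lad}. Related $H^2$ estimates for flows on surfaces are due to Struwe \cite{Struwe} and Buzano-Rupflin \cite{BR}.

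\smallskip
In \S\ref{geometry} we recall the geometry of $X$ and the passage from (\ref{anomaly}) to (\ref{flow}). Theorem \ref{scalar} is proved in \S\ref{growth}--\S\ref{convergence}, and Theorem \ref{main} is deduced from it in \S\ref{collapse}--\S\ref{curvature}.

\section{Anomaly flow on generalized Calabi-Gray manifolds}\label{geometry}

\subsection{Setup and notation}\label{setup}

The construction in this subsection is that of \cite{Fei} and \cite[\S2]{FHP0}. Regard $\varphi=(\alpha,\beta,\gamma)$ as a conformal map to the unit sphere in $\rr^3$, whose area form we denote by $\omega_{FS}$. The pullbacks of a standard orthonormal basis of $H^0(\C\pp^1,\mathcal{O}(2))$ are holomorphic $1$-forms $\mu_1,\mu_2,\mu_3$ on $\Sigma$. The metric $\hat\omega=i\hat g_{\bar zz}\,dz\wedge d\bar z$ is the multiple of $i\sum\mu_k\wedge\bar\mu_k$ with unit area. Its Laplacian $\Delta=\Delta_{\hat\omega}$ and its Gauss curvature satisfy
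\begin{equation}\label{kappa}
2i\ddb\psi=(\Delta\psi)\,\hat\omega,\qquad -\kappa\,\hat\omega=\varphi^*\omega_{FS}.
\end{equation}
Since $\deg K_\Sigma>0$, the surface $\Sigma$ is not a sphere, and so $\varphi$ is ramified. Thus $\kappa$ vanishes somewhere.

\smallskip
As in \cite{FHP}, the fiber is a flat torus $(M,g_M)=T^4$ of unit volume, with hyperk\"ahler structure $I,J,K$ and K\"ahler forms $\omega_I,\omega_J,\omega_K$. Put
\[
\mathcal{J}=\alpha I+\beta J+\gamma K,\qquad \omega'=\alpha\omega_I+\beta\omega_J+\gamma\omega_K .
\]
The threefold $X$ is $\Sigma\times M$ with the integrable complex structure $j_\Sigma\oplus\mathcal{J}$, and the projection $p$ is holomorphic. Each $f\in C^\infty(\Sigma,\rr)$ defines a Hermitian metric
\[
\omega_f=e^{2f}\hat\omega+e^f\omega'.
\]
The holomorphic volume form $\Omega$ is a constant multiple of $\mu_1\wedge\omega_I+\mu_2\wedge\omega_J+\mu_3\wedge\omega_K$, normalized so that $\|\Omega\|_{\omega_f}=e^{-2f}$. Hence
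\begin{equation}\label{volume}
\|\Omega\|_{\omega_f}\,\omega_f^2=2\,{\rm vol}_M+2e^f\hat\omega\wedge\omega',\qquad \frac1{3!}\int_X\|\Omega\|_{\omega_f}\,\omega_f^3=\int_\Sigma e^{2f}\hat\omega .
\end{equation}
We write $Rm$ for the Chern curvature, and $|Rm|^2$ for the sum of the squared moduli of its components in a unitary frame.

\subsection{The Anomaly flow}

In their earlier work on the stationary equation, Fei, Huang and Picard \cite[\S2.3]{FHP0} showed that for every $f\in C^\infty(\Sigma,\rr)$, with $u$ as in (\ref{flow}),
\begin{equation}\label{reduction}
i\ddb\omega_f-\frac{\alpha'}4{\rm Tr}\,Rm(\omega_f)\wedge Rm(\omega_f)=(i\ddb u-\kappa u\,\hat\omega)\wedge\omega'.
\end{equation}
By (\ref{volume}) and (\ref{reduction}), the metrics $\omega_{f(t/2)}$ solve (\ref{anomaly}) exactly when $f(t)$ solves (\ref{flow}). This is the solution of the Anomaly flow meant in \cite{FHP} and in Theorem \ref{main}. From now on $t$ is the time variable of (\ref{flow}).

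\begin{rmk}
If $M$ is a $K3$ surface, then ${\rm Tr}\,Rm\wedge Rm$ contains one more term, which is cancelled by taking the relative cotangent bundle as gauge bundle \cite[\S2.3]{FHP0}. The scalar equation is again (\ref{flow}), and our proof of Theorem \ref{main} applies unchanged.
\end{rmk}

Set
\[
a=-\frac{\alpha'}2\kappa\geq0,\qquad \rho=\frac1{1+ae^{-2f}}.
\]
Then $u=e^f-ae^{-f}$ and $\p_te^f=\rho\,\p_tu$, so (\ref{flow}) reads
\begin{equation}\label{flow-u}
\rho\,\p_tu=\frac12\Delta u-\kappa u.
\end{equation}
As an equation for $f$, it is quasilinear and strictly parabolic, with leading term $\frac1{2\rho}\Delta f$. Every smooth initial function therefore gives a unique smooth solution on a maximal interval $[0,T)$, where $0<T\leq\infty$.

\section{Large initial data}

Assume that $u(\cdot,0)\geq0$. At a zero of $\kappa$ we have $u=e^f>0$. Viewing (\ref{flow-u}) as a linear equation with smooth coefficients, we see from the strong maximum principle that $u>0$ for $0<t<T$. Moving the origin of time only changes the constant $c$ in Theorem \ref{scalar}, so we may assume that $u>0$ on $\Sigma\times[0,T)$. Then $ae^{-2f}<1$, and hence $\frac12\leq\rho\leq1$.

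\smallskip
Integrals are taken over $\Sigma$ against $\hat\omega$, the $L^2$ norm is $\|\cdot\|$, and a dot denotes $\p_t$. Constants $C$ may depend on $(\Sigma,\varphi)$, $\alpha'$ and the initial data, but never on $t\in[0,T)$. Define
\[
A=-\frac12\Delta+\kappa+\eta,\qquad Q(\psi)=\int\psi\,A\psi,\qquad v=e^{-\eta t}u,\qquad \eps=e^{-2\eta t}.
\]
The operator $A$ is self-adjoint and nonnegative, and its kernel is spanned by $q_1$. Equation (\ref{flow-u}) becomes
\begin{equation}\label{flow-v}
\rho\,\dot v+Av=G,\qquad G=\eta(1-\rho)v.
\end{equation}

\subsection{Pointwise growth}\label{growth}

\begin{prop}\label{barrier}
We have $C^{-1}\leq v\leq C$ on $\Sigma\times[0,T)$.
\end{prop}

\begin{proof}
Since $Aq_1=0$, the positive function $h=v/q_1$ satisfies
\[
\dot h=\frac1\rho\Big(\frac12\Delta h+\langle\nabla\log q_1,\nabla h\rangle\Big)+\eta\,ae^{-2f}h .
\]
The last term is nonnegative, so $h\geq\min h(\cdot,0)>0$ by the maximum principle. It follows that $e^f\geq u\geq C^{-1}e^{\eta t}$, and therefore $\eta\,ae^{-2f}\leq Ce^{-2\eta t}$. The maximum principle now gives
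\[
h\leq\max h(\cdot,0)\cdot\exp\Big(C\int_0^\infty e^{-2\eta s}\,ds\Big).\qedhere
\]
\end{proof}

We record what this means for the coefficients of (\ref{flow-v}). From $e^f+ae^{-f}=\sqrt{u^2+4a}$ we obtain
\begin{equation}\label{explicit}
e^{-\eta t}e^f=\frac{v+S}2,\qquad 1-\rho=\frac{2a\,\eps}{S(v+S)},\qquad\text{where } S=\sqrt{v^2+4a\eps}.
\end{equation}
Thus $1-\rho$ and $G$ both have the form $\eps\,\Phi(x,\eps,v)$ with $\Phi$ smooth on $\Sigma\times[0,1]\times(0,\infty)$. By Proposition \ref{barrier}, the arguments of $\Phi$ stay in a compact set. Since $\dot\eps=-2\eta\eps$, the chain rule gives
\begin{equation}\label{small}
|1-\rho|+|G|\leq C\eps,\qquad |\dot\rho|+|\dot G|\leq C\eps\,(1+|\dot v|).
\end{equation}

\subsection{Estimates}

\begin{prop}\label{energy}
We have $\|\dot v\|+\|v\|_{H^2}\leq C$ on $[0,T)$.
\end{prop}

\begin{proof}
Let $E=\int\rho\,\dot v^2$, so that $E\leq\|\dot v\|^2\leq2E$. Multiplying (\ref{flow-v}) by $2\dot v$ and integrating gives
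\[
\frac d{dt}Q(v)=-2E+2\int G\dot v\leq-E+C\eps^2 .
\]
Since $Q\geq0$, we conclude that
\begin{equation}\label{integrable}
\int_0^TE\,dt\leq C.
\end{equation}
Next, differentiate (\ref{flow-v}) in time to get $\rho\,\ddot v=-A\dot v+\dot G-\dot\rho\,\dot v$. By (\ref{small}),
\[
\dot E=-2Q(\dot v)+\int\big(2\dot G\,\dot v-\dot\rho\,\dot v^2\big)\leq-2Q(\dot v)+C\eps\int\big(1+|\dot v|^3\big).
\]
On a surface, the Sobolev embedding $W^{1,1}\subset L^2$ applied to $\psi^2$ gives Ladyzhenskaya's inequality $\|\psi\|_{L^4}^2\leq C\|\psi\|\,\|\psi\|_{H^1}$. Also $\|\psi\|_{H^1}^2\leq C(Q(\psi)+\|\psi\|^2)$. Hence
\[
\int|\dot v|^3\leq\|\dot v\|\,\|\dot v\|_{L^4}^2\leq CE\,\big(Q(\dot v)^{1/2}+E^{1/2}\big).
\]
We insert this above, absorb $Q(\dot v)^{1/2}$ by Young's inequality, and use $\eps\leq1$. The result is $\dot E\leq C\eps(1+E)^2$, and so
\[
\frac d{dt}\log(1+E)\leq C(\eps+E).
\]
The right side is integrable on $[0,T)$ by (\ref{integrable}), so $E\leq C$. Now (\ref{flow-v}) bounds $\|Av\|$, and the elliptic estimate $\|v\|_{H^2}\leq C(\|Av\|+\|v\|)$ finishes the proof.
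\end{proof}

\begin{prop}\label{smooth}
Every derivative of $v$ is bounded on $\Sigma\times[0,T)$, and $T=\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{energy} and the embedding $H^2(\Sigma)\subset C^{1/2}(\Sigma)$, the functions $v(t)$ are bounded in $C^{1/2}(\Sigma)$, and $\|v(t)-v(s)\|\leq C|t-s|$. For $0<|t-s|\leq1$, compare $v(x,t)-v(x,s)$ with its average over the disc of radius $r=|t-s|^{1/2}$ about $x$. This gives
\[
|v(x,t)-v(x,s)|\leq Cr^{1/2}+Cr^{-1}\|v(t)-v(s)\|\leq C|t-s|^{1/4}.
\]
So $v$ is bounded in the parabolic H\"older space $C^{\ell,\ell/2}(\Sigma\times[0,T))$ for $\ell=\frac12$.

Suppose that such a bound holds for some non-integer $\ell>0$. By (\ref{explicit}) it also holds for $\rho$, and hence for the coefficients of the uniformly parabolic linear equation
\[
\dot v=\frac1{2\rho}\Delta v-\Big(\frac\kappa\rho+\eta\Big)v .
\]
Fix $\tau\in(0,T)$. The interior Schauder estimate \cite[Chapter IV]{LSU} bounds the $C^{\ell+2,\ell/2+1}$ norm of $v$ on $\Sigma\times[t-\frac\tau2,t]$ by $C\sup|v|$, uniformly for $t\in[\tau,T)$. As $v$ is smooth on $\Sigma\times[0,\tau]$, the bound holds with $\ell+2$ in place of $\ell$. By induction, all derivatives of $v$ are bounded.

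By (\ref{explicit}) and Proposition \ref{barrier}, the function $f-\eta t$ is then bounded together with all its derivatives. If $T$ were finite, $f$ would extend smoothly to $t=T$, and short-time existence would continue it beyond $T$. Hence $T=\infty$.
\end{proof}

\subsection{Convergence}\label{convergence}

\begin{proof}[Proof of Theorem \ref{scalar}]
Write (\ref{flow-v}) as
\[
\dot v+Av=F,\qquad F=(1-\rho)(\dot v+\eta v).
\]
By (\ref{small}) and Proposition \ref{energy}, $\|F\|\leq Ce^{-2\eta t}$. Decompose $v=m(t)q_1+w$ with $w\perp q_1$, and let $\sigma>0$ be the second eigenvalue of $A$. Then
\[
|\dot m|=\Big|\int Fq_1\Big|\leq Ce^{-2\eta t},\qquad \frac d{dt}\|w\|^2=-2Q(w)+2\int Fw\leq-\sigma\|w\|^2+Ce^{-4\eta t}.
\]
Thus $v\to c\,q_1$ exponentially fast in $L^2$ for some constant $c$, and $c>0$ by Proposition \ref{barrier}. By Proposition \ref{smooth} and the interpolation inequality $\|\psi\|_{H^k}^2\leq C_k\|\psi\|\,\|\psi\|_{H^{2k}}$, the convergence is exponential in every $H^k$, and so in every $C^k$. Finally, (\ref{explicit}) shows that $e^{-\eta t}e^f-v=2a\eps/(v+S)$, which is $O(e^{-2\eta t})$ in every $C^k$.
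\end{proof}

\subsection{Collapsing of the fibers}\label{collapse}

We now show that the conclusions of Theorem \ref{main} hold whenever $u(\cdot,0)\geq0$. Put $\phi=e^f/\|e^f\|$. By (\ref{volume}),
\[
\tilde\omega=\phi^2\,\hat\omega+\frac{\phi}{\|e^f\|}\,\omega'.
\]
Theorem \ref{scalar} shows that $e^{-\eta t}\|e^f\|\to c$ and that $\phi\to q_1$ exponentially fast in every $C^k$. Hence $\tilde\omega\to p^*\omega_\Sigma$ exponentially fast in every $C^k$ norm defined by a fixed metric on $X$.

\smallskip
As a Riemannian metric on $\Sigma\times M$, $\tilde\omega$ is the warped product $\phi^2\hat g+\|e^f\|^{-1}\phi\,g_M$. Its fibers have diameter at most $Ce^{-\eta t/2}$. Projection to $(\Sigma,\phi^2\hat\omega)$ does not increase lengths, and any two points can be joined by a horizontal path followed by a path in one fiber. Therefore
\[
d_{\phi^2\hat\omega}(x,x')\leq d_{\tilde\omega}\big((x,y),(x',y')\big)\leq d_{\phi^2\hat\omega}(x,x')+Ce^{-\eta t/2}.
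\]
Since $\phi/q_1\to1$ uniformly, $d_{\phi^2\hat\omega}\to d_{\omega_\Sigma}$ uniformly. So the distortion of the surjection $p:(X,\tilde\omega)\to(\Sigma,\omega_\Sigma)$ tends to zero, which proves Gromov-Hausdorff convergence.

\subsection{Small curvature condition}\label{curvature}

It remains to see that $|\alpha'Rm(\omega_f)|\leq1$ implies $u\geq0$. In \cite{FHP}, the corresponding step rests on the computation of the full curvature tensor (see \cite{Fei}). A single component is enough, and the Bochner formula provides it.

\begin{prop}\label{component}
For every $f\in C^\infty(\Sigma,\rr)$ we have $|Rm(\omega_f)|\geq-\frac12\kappa e^{-2f}$ on $X$.
\end{prop}

\begin{proof}
Let $g$ be the Riemannian metric of $\omega_f$, extended complex bilinearly, and let $\nabla$ be the Chern connection. Take a local coordinate $z=x^1+ix^2$ on $\Sigma$. On $\Sigma\times M$, let $Z=\p_z$, and let $\xi$ be a local unit $(1,0)$ vector field tangent to the fibers.

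The holomorphic $1$-form $dz$ equals $|Z|^{-2}g(\cdot,\bar Z)$, and $|Z|^2=|dz|^{-2}=e^{2f}\hat g_{\bar zz}$ is constant along the fibers, which are complex submanifolds. The Bochner formula thus reads
\[
0=(\ddb|dz|^2)(\xi,\bar\xi)=|\nabla_\xi dz|^2-\langle Rm(\xi,\bar\xi)dz,dz\rangle .
\]
Since $\nabla g=0$, it follows that
\begin{equation}\label{bochner}
|Rm|\geq\frac{\langle Rm(\xi,\bar\xi)dz,dz\rangle}{|dz|^2}=\frac{|\nabla_\xi\bar Z|^2}{|Z|^2}.
\end{equation}
The Chern torsion has no $(1,1)$ part, so $\nabla_\xi\bar Z=[\xi,\bar Z]^{0,1}=-(\p_{\bar z}\xi)^{0,1}$. By integrability, $(\p_z\xi)^{0,1}=[Z,\xi]^{0,1}=0$. Hence $\nabla_\xi\bar Z=-(\p_1\xi)^{0,1}$, where $\p_1=\p/\p x^1=\p_z+\p_{\bar z}$. Differentiating $\mathcal{J}\xi=i\xi$ gives
\[
(\p_1\mathcal{J})\xi=(i-\mathcal{J})\,\p_1\xi=2i\,(\p_1\xi)^{0,1}.
\]
By the quaternion relations, $\p_1\mathcal{J}$ is $|\p_1\varphi|$ times an isometry of $TM$. Thus $|\nabla_\xi\bar Z|^2=\frac14|\p_1\varphi|^2$. Finally, $\varphi$ is conformal, so $\varphi^*\omega_{FS}=|\p_1\varphi|^2dx^1\wedge dx^2$, and (\ref{kappa}) gives $|\p_1\varphi|^2=-2\kappa\,\hat g_{\bar zz}$. The right side of (\ref{bochner}) is therefore $-\frac12\kappa e^{-2f}$.
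\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{component}, at the initial time
\[
u=e^f\Big(1+\frac{\alpha'}2\kappa e^{-2f}\Big)\geq e^f\big(1-|\alpha'Rm(\omega_f)|\big)\geq0 .
\]
Theorem \ref{scalar} gives existence for all time, and \S\ref{collapse} gives both kinds of convergence.
\end{proof}

\end{document}
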